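\documentclass[11pt]{article}

\usepackage[sort,numbers]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\pr}{P}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{A short proof of the convergence rate of kernel lead-lag estimation for point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shiotani, Hayashi and Koike estimate the lead-lag time between two stationary point processes by maximizing a kernel estimator of their cross-pair correlation function. Their main theorem gives the convergence rate of this estimator, for bounded and for unbounded peaks. We give a short proof of that theorem. All the randomness is carried by one statistic, the largest standardized deviation of the number of observed lags in an interval, which involves neither the kernel nor the bandwidth. Its moments are bounded by expanding a power and applying the covariance inequality for mixing variables. The rest of the argument is deterministic. No entropy bound, Rosenthal-type inequality or truncation is used. The proof also gives more: the error bound holds for all admissible bandwidths at once, outside an event whose probability decays faster than any power of the observation length. For bounded peaks, we make explicit a boundary condition that the original proof uses tacitly, and show that it cannot be dropped.
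\end{abstract}

\section{Introduction}

When two markets trade related assets, orders on one of them tend to be followed by orders on the other after a characteristic delay. Dobrev and Schaumburg \cite{DS} measured this delay by counting pairs of timestamps. Shiotani, Hayashi and Koike \cite{SHK} identified the target of that measurement as the location $\theta^*$ of the sharpest peak of the \emph{cross-pair correlation function} (CPCF) of a bivariate point process. They proposed to estimate it by a maximizer $\hat\theta_h$ of a kernel estimator with bandwidth $h$. Their main result \cite[Theorem 4.1]{SHK} is the bound
\begin{equation}\label{eq:main}
\pr(|\hat\theta_h-\theta^*|>Ah)\leq\frac{C}{\sqrt{Th^{\beta_\alpha+\eps}}},
\end{equation}
where $T$ is the length of the observation period, $\eps>0$ is arbitrary and $\beta_\alpha$ reflects the shape of the peak. It implies that the minimax lower bound $T^{-1/\beta_\alpha}$ of \cite[Theorem 4.3]{SHK} is nearly attained, and it underlies their data-driven choice of $h$.

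The only proof of \eqref{eq:main} that we know of is the original one, which takes seven lemmas \cite[Lemmas A.1, A.2, A.5--A.9]{SHK}. It first bounds the moments of the kernel estimator at a fixed point, by truncating and applying the Rosenthal-type inequality of Doukhan and Louhichi \cite{DL}. To pass to the supremum, it builds a net from the entropy bound for VC subgraph classes, refines the net twice, and compares the estimator with an auxiliary one whose kernel has a larger support.

We take the supremum before smoothing. The unsmoothed object is the measure that counts the observed lags. Since a measure is monotone, its values on all intervals are controlled by its values on $O(T^2)$ of them, whatever poles the CPCF has. For a single interval, we can afford to lose a fixed power of $T$ in a moment of arbitrarily high order, and a bound that crude follows from direct expansion. Finally, a kernel of bounded variation is a signed mixture of indicators of intervals, so smoothing needs no further probability. Apart from textbook facts, the only result we quote is Davydov's covariance inequality.

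The ingredients have well-known antecedents. For independent data, Stute \cite{Stute} controlled kernel density estimators through the increments of the empirical process. Dasgupta and Kpotufe \cite{DK} and Jiang \cite{Jiang} derived rates for mode estimation from relative deviation bounds for the empirical masses of balls, and their plan is the closest to ours. Those bounds come from VC theory and rely on independence. Arias-Castro, Qiao and Zheng \cite{AQZ} treated the highest bin of a histogram by a union bound, also under independence. Splitting a dependent sum along residue classes goes back at least to Hoeffding \cite{Hoeffding}, and the expansion of even moments is the usual starting point for moment inequalities under mixing; see \cite{CK,DL}. Trading a small power of the sample size for polynomially many union bounds is routine in random matrix theory; see e.g.~\cite{EKY}. The division of time into unit blocks and the deterministic estimates for the smoothed CPCF follow \cite{SHK}, and we prove the versions that we need.

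Section \ref{sec:setting} recalls the estimator and the assumptions. Section \ref{sec:counts} states the two propositions that make up the proof. Section \ref{sec:rate} gives the main theorem, its consequence for bandwidth selection, and an example concerning the boundary of the search range. Section \ref{sec:conclusion} offers some closing comments. All proofs are in the appendix.

\paragraph{Notation}
We write $x\wedge y$ and $x\vee y$ for the minimum and the maximum, and $x_+=x\vee0$. The $L^q$-norm of a random variable $X$ is $\|X\|_q$, and a finite set $S$ has $|S|$ elements. An interval may be open, closed, half-open, a single point or empty. Throughout, $T$ is a positive integer.

\section{The Shiotani--Hayashi--Koike estimator}\label{sec:setting}

The setting and the assumptions are those of \cite{SHK}. Let $N=(N_1,N_2)$ be a simple stationary bivariate point process on $\mathbb R$, with intensities $\lambda_i=\E[N_i((0,1])]\in(0,\infty)$. We suppose that it has a CPCF, that is, a locally integrable function $g:\mathbb R\to[0,\infty]$ with
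\begin{equation}\label{eq:campbell}
\E\left[\int\varphi(x,y)N_1(dx)N_2(dy)\right]=\lambda_1\lambda_2\int\varphi(x,y)g(y-x)\,dx\,dy
\end{equation}
whenever $\varphi$ is the indicator of a product of bounded Borel sets, and hence for all Borel $\varphi\geq0$.

The lead-lag time is sought in a given range $[-r,r]$, where $r>0$. Put
\[
r_1:=r+1,\qquad I_j:=(j,j+1],\qquad I_j^+:=(j-r_1,j+1+r_1)\qquad(j\in\mathbb Z).
\]
For $S\subset\mathbb Z$, let $\mathcal F_S$ be the $\sigma$-algebra generated by the restriction of $N$ to $\bigcup_{j\in S}I_j^+$. The mixing coefficient $\alpha^N_{p,p}(m;r_1)$ is the supremum of $|\pr(E\cap E')-\pr(E)\pr(E')|$ over $E\in\mathcal F_S$ and $E'\in\mathcal F_{S'}$, where $S,S'\subset\mathbb Z$ have at most $p$ elements each and are at distance at least $m$.

\begin{itemize}
\item[{[A1]}] There are constants $(B_p)_{p\geq1}$ and $(B_{p,q})_{p,q\geq1}$ such that, for all $p,q\geq1$,

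(i) $\|N_i((0,1])\|_p\leq B_p\lambda_i$ for $i=1,2$;

(ii) $\alpha^N_{p,p}(m;r_1)\leq B_{p,q}m^{-q}$ for every integer $m\geq1$.

\item[{[A2]}] There are $\theta^*\in(-r,r)$, $\alpha\in(0,1)\cup(1,\infty)$, $b>1$, $\delta>0$ and a sign $\sigma\in\{-1,1\}$ with the following properties.

(i) If $\alpha>1$, then $g\leq b$ on $\mathbb R$ and
\begin{align*}
g(\theta^*)-g(v)&\leq b|v-\theta^*|^{\alpha-1}&&\text{for }0<\sigma(v-\theta^*)<\delta,\\
g(\theta^*)-g(v)&\geq b^{-1}|v-\theta^*|^{\alpha-1}&&\text{for }0<|v-\theta^*|<\delta,\\
g(\theta^*)-g(v)&\geq b^{-1}&&\text{for }|v-\theta^*|\geq\delta.
\end{align*}

(ii) If $\alpha<1$, then there are $\alpha_0\in(\alpha,1]$ and a measurable function $g_0\geq0$ such that $\|g_0\|_{L^{1/(1-\alpha_0)}([-r_1,r_1])}\leq b$ (with $1/0=\infty$) and
\begin{align*}
g(v)&\geq b^{-1}|v-\theta^*|^{\alpha-1}&&\text{for }0<\sigma(v-\theta^*)<\delta,\\
g(v)&\leq b\{g_0(v)+|v-\theta^*|^{\alpha-1}\}&&\text{for }|v|\leq r_1.
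\end{align*}
\end{itemize}
The sign $\sigma$ names the side of $\theta^*$ that attains the minimum, respectively the maximum, in the formulation of [A2] in \cite{SHK}. The exponent in \eqref{eq:main} is
\[
\beta_\alpha:=\alpha\vee(2\alpha-1)=2\alpha-(\alpha\wedge1).
\]

Given a kernel $K$ and $h>0$, write $K_h(t)=K(t/h)/h$ and $n_i=N_i([0,T])$. Define
\[
\hat g_h(u):=\frac{T}{n_1n_2}\int_{(0,T]^2}K_h(y-x-u)N_1(dx)N_2(dy),\qquad
\mathcal M_h:=\argmax_{u\in[-r,r]}\hat g_h(u),
\]
with $\hat g_h:=0$ if $n_1n_2=0$. The estimator $\hat\theta_h$ is any random variable that lies in $\mathcal M_h$ almost surely.

\begin{itemize}
\item[{[K]}] $K$ is a probability density of bounded variation that vanishes outside $[-1,1]$. It is continuous and positive at $0$, and $\mathcal M_h\neq\emptyset$ almost surely.
\end{itemize}

\section{Reduction to counts in intervals}\label{sec:counts}

The estimator sees the data only through the lags $y-x$. We therefore compare the two measures
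\[
M(J):=\frac{1}{\lambda_1\lambda_2}\int_{(0,T]^2}1_J(y-x)N_1(dx)N_2(dy),\qquad G(J):=\int_Jg(v)\,dv.
\]
Up to an edge effect, $M(J)$ has mean $TG(J)$. Let $R:=(-r_1,r_1)$ and
\[
\xi(J):=\frac{|M(J)-TG(J)|}{\sqrt{1+TG(J)}},\qquad
\Xi_T:=\sup\{\xi(J):J\subset R\text{ is an interval}\}.
\]
By dominated convergence, intervals with rational endpoints give the same supremum, so $\Xi_T$ is measurable. The first proposition uses nothing about the shape of $g$ or about $K$.

\begin{proposition}\label{prop:random}
Assume {\normalfont[A1]}. For every integer $p\geq1$,
\[
\E[\Xi_T^{2p}]\leq C_pT^4,
\]
where $C_p$ depends only on $p$, $r$ and the constants in {\normalfont[A1]}.
\end{proposition}

What matters is that the exponent $4$ does not grow with $p$. Hence $\Xi_T$ is very unlikely to exceed any given positive power of $T$.

The second proposition holds for each realization of $N$. Set
\[
d^*:=\begin{cases}r-|\theta^*|&\text{if }\alpha>1,\\ \infty&\text{if }\alpha<1.\end{cases}
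\]

\begin{proposition}\label{prop:determ}
Assume {\normalfont[A2]} and {\normalfont[K]}. There are constants $A>1$, $h_0\in(0,1)$ and $c>0$, depending only on $\alpha,\alpha_0,\delta,b$ and $K$, such that $\mathcal M_h\subset[\theta^*-Ah,\theta^*+Ah]$ whenever
\[
0<h\leq h_0\wedge d^*,\qquad Th^{\beta_\alpha}\geq1\qquad\text{and}\qquad\Xi_T<c\sqrt{Th^{\beta_\alpha}}.
\]
\end{proposition}

\section{Rate of convergence}\label{sec:rate}

The two propositions and Markov's inequality give the main theorem.

\begin{theorem}\label{thm:main}
Assume {\normalfont[A1]}, {\normalfont[A2]} and {\normalfont[K]}. There are constants $A>1$ and $h_0\in(0,1)$, depending only on $\alpha,\alpha_0,\delta,b$ and $K$, for which the following statements hold.
\begin{itemize}
\item[\normalfont(a)] Let $0<\gamma<1/\beta_\alpha$ and $D>0$. Outside an event of probability at most $C'T^{-D}$,
\[
\mathcal M_h\subset[\theta^*-Ah,\theta^*+Ah]\qquad\text{for all $h$ with }T^{-\gamma}\leq h\leq h_0\wedge d^*.
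\]
Here $C'$ depends only on $\gamma,D,\alpha,r$ and the constants in {\normalfont[A1]}.

\item[\normalfont(b)] Let $\eps>0$. Then \eqref{eq:main} holds for all $T$ and all $0<h\leq h_0\wedge d^*$, where $C$ depends only on $\eps,\alpha,r$ and the constants in {\normalfont[A1]}.
\end{itemize}
Consequently, if $h\asymp T^{-\gamma}$ with $0<\gamma<1/\beta_\alpha$, then $\hat\theta_h-\theta^*=O_p(h)$ as $T\to\infty$.
\end{theorem}

\begin{rmk}[Relation to the original statement]\label{rmk:original}
In \cite[Theorem 4.1]{SHK}, the bound \eqref{eq:main} is asserted for $h\leq h_0\wedge T^{-\eta}$, where $\eta>0$ is fixed and $C$ may also depend on $\eta,\delta,b$ and $\sup K$. For $\alpha<1$, part (b) contains that assertion exactly as printed.

For $\alpha>1$, part (b) contains it for $h\leq d^*$. If instead $d^*<h\leq T^{-\eta}$, then $Th^{\beta_\alpha+\eps}\leq T\leq(d^*)^{-1/\eta}$. Thus \eqref{eq:main} holds on the whole range $h\leq h_0\wedge T^{-\eta}$ with the constant $C\vee(d^*)^{-1/(2\eta)}$. A dependence on $r-|\theta^*|$ is not listed in \cite{SHK}, but the proof there uses $\theta^*+\sigma h$ as a competitor in the maximization over $[-r,r]$. Proposition \ref{prop:boundary} below shows that this dependence cannot be avoided.
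\end{rmk}

\subsection{Data-driven bandwidths}

Because part (a) covers all bandwidths at once, it applies directly to the Lepski-type rule of \cite{SHK}, which was inspired by Klemel\"a \cite{Klemela}. Given $a>1$, $\gamma_{\max}>0$, $j_{\min}\in\mathbb N$ and $A_T>0$, let
\[
\mathcal H_T:=\{a^{-j}:j\in\mathbb Z,\ j_{\min}\leq j\leq\lceil\gamma_{\max}\log_aT\rceil\}.
\]
Call $h\in\mathcal H_T$ \emph{accepted} if $|x-y|\leq A_Th'$ whenever $h\leq h'\in\mathcal H_T$, $x\in\mathcal M_h$ and $y\in\mathcal M_{h'}$. Let $\hat h$ be the smallest accepted bandwidth, or $a^{-j_{\min}}$ if there is none. The next result contains \cite[Theorem 4.2]{SHK}, whose conclusion is $\hat\theta_{\hat h}-\theta^*=O_p(T^{-\gamma})$.

\begin{theorem}\label{thm:lepski}
Assume {\normalfont[A1]}, {\normalfont[A2]}, {\normalfont[K]} and $\gamma_{\max}\geq1/\beta_\alpha$. Let $A_T$ tend to infinity more slowly than every positive power of $T$. Then, for all $0<\gamma<1/\beta_\alpha$ and $D>0$,
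\[
\pr(|\hat\theta_{\hat h}-\theta^*|>T^{-\gamma})=O(T^{-D})\qquad\text{as }T\to\infty.
\]
\end{theorem}

The error never exceeds $2r$, so the root mean squared error is also $O(T^{-\gamma})$. This is the quantity reported in the simulations of \cite{SHK}.

\subsection{Peaks near the boundary}

Under [A2](i), $g$ may jump down on one side of $\theta^*$. If the search range cuts off the other side, smoothing can push the peak below a distant plateau. The following example is not used in the proofs of the theorems.

\begin{proposition}\label{prop:boundary}
Let $r=1$, $K=\frac121_{[-1,1]}$ and $h=T^{-1/4}$. There are processes, one for each $T$, that satisfy {\normalfont[A1]} with common constants and {\normalfont[A2]} with $(\alpha,\delta,b)=(2,1,3)$ and $\theta^*=1-h/6$, for which $\pr(|\hat\theta_h-\theta^*|>1/2)\to1$ as $T\to\infty$.
\end{proposition}

Here $Th^{\beta_\alpha+\eps}\to\infty$ for $\eps<1$. So, for $\alpha>1$, the bound \eqref{eq:main} cannot in general hold on the range $h\leq h_0\wedge T^{-\eta}$ with all constants independent of $\theta^*$.

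\section{Concluding remarks}\label{sec:conclusion}

The dependence structure of $N$ enters the proof only through $\Xi_T$, and the kernel and the peak enter only through a deterministic inequality. A bound for $\Xi_T$ under any other model of dependence would therefore give a rate for $\hat\theta_h$, by Proposition \ref{prop:determ}. We have not tried to remove the $\eps$ in \eqref{eq:main}. It would be natural to look for a polylogarithmic bound for $\Xi_T$ under exponential moment and mixing conditions. The minimax lower bound of \cite{SHK} and its results on the Dobrev--Schaumburg estimator are separate statements, which we have neither used nor reproved.

\appendix

\section*{Appendix}

\section{Proofs}

\subsection{Preliminaries}

We use Davydov's inequality \cite{Davydov} in the following form \cite[Section 1.2, Theorem 3]{Doukhan}. If $|\pr(E\cap E')-\pr(E)\pr(E')|\leq\rho$ for all events $E$ determined by a random variable $U$ and all events $E'$ determined by a random variable $U'$, then
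\begin{equation}\label{eq:davydov}
|\Cov(U,U')|\leq8\sqrt\rho\,\|U\|_4\|U'\|_4.
\end{equation}

Put $W_j:=N_1(I_j)N_2(I_j^+)/(\lambda_1\lambda_2)$. Stationarity, [A1](i) and the inequalities of Cauchy--Schwarz and Minkowski give the first bound in
\begin{equation}\label{eq:envelope}
\|W_j\|_q\leq\lceil2r_1+1\rceil B_{2q}^2\quad(q\geq1),\qquad G(R)\leq\E[W_0].
\end{equation}
The second is \eqref{eq:campbell} with $\varphi(x,y)=1_{I_0}(x)1_R(y-x)$, because $x\in I_j$ and $y-x\in R$ imply $y\in I_j^+$.

\subsection{Proof of Proposition \ref{prop:random}}

Fix an integer $p\geq1$. In this subsection, $\lesssim$ hides factors that depend only on $p$, $r$ and the constants in [A1]. For example, $G(R)\lesssim1$ by \eqref{eq:envelope}.

\begin{lemma}\label{lem:moment}
Assume {\normalfont[A1]}. Then $\E[\xi(J)^{2p}]\lesssim T^2$ for every interval $J\subset R$.
\end{lemma}

\begin{proof}
Put $s:=G(J)+1/T$, so that $Ts=1+TG(J)\geq1$. By \eqref{eq:campbell}, $\E[M(J)]=\int_J(T-|v|)_+g(v)dv$, which differs from $TG(J)$ by at most $r_1G(R)\lesssim1$. It is therefore enough to show that
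\begin{equation}\label{eq:goal}
\E\big[(M(J)-\E[M(J)])^{2p}\big]\lesssim T^2(Ts)^p.
\end{equation}

Write $M(J)=\sum_{j=0}^{T-1}Y_j$, where $Y_j$ is the contribution of the pairs $(x,y)$ with $x\in I_j$. Then $Y_j$ is $\mathcal F_{\{j\}}$-measurable, $0\leq Y_j\leq W_j$, and $\E[Y_j]\leq G(J)$ by \eqref{eq:campbell}. Hence $Z_j:=Y_j-\E[Y_j]$ satisfies $\E|Z_j|\leq2s$ and $\|Z_j\|_q\leq2\|W_j\|_q$. For $1\leq n\leq2p$, H\"older's inequality and \eqref{eq:envelope} give
\begin{equation}\label{eq:holder}
\E|Z_j|^n\leq(\E|Z_j|)^{1-1/p}\big(\E|Z_j|^{p(n-1)+1}\big)^{1/p}\lesssim s^{1-1/p}\leq T^{1/p}s.
\end{equation}

Let $m:=\lceil T^{1/(2p)}\rceil$, and let $S$ be one of the $m$ residue classes modulo $m$ in $\{0,\dots,T-1\}$. Expand $(\sum_{j\in S}Z_j)^{2p}$ into at most $T^{2p}$ terms. Each term has the form $U_1\cdots U_k$, where $U_i=Z_{j_i}^{e_i}$, the indices $j_i\in S$ are distinct, and the positive integers $e_i$ sum to $2p$. Distinct elements of $S$ are at least $m$ apart. Telescoping, and then using \eqref{eq:davydov}, \eqref{eq:envelope} and [A1](ii) with $q=8p^2$, we obtain
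\begin{align*}
\Big|\E[U_1\cdots U_k]-\prod_{i=1}^k\E[U_i]\Big|
&=\Big|\sum_{l=2}^k\Cov(U_1\cdots U_{l-1},U_l)\prod_{i>l}\E[U_i]\Big|\\
&\lesssim\alpha^N_{2p,2p}(m;r_1)^{1/2}\lesssim m^{-4p^2}\leq T^{-2p}.
\end{align*}
So the total error made by factorizing all the expectations is $\lesssim1$.

The product $\prod_i\E[U_i]$ vanishes unless every $e_i\geq2$, which forces $k\leq p$. At most $k^{2p}T^k$ terms have $k$ distinct indices. By \eqref{eq:holder} and $Ts\geq1$,
\[
\E\Big[\Big(\sum_{j\in S}Z_j\Big)^{2p}\Big]\lesssim1+\sum_{k=1}^pT^k(T^{1/p}s)^k\lesssim T(Ts)^p.
\]
By Minkowski's inequality, adding up the $m$ classes multiplies this bound by at most $m^{2p}\leq4^pT$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:random}]
We argue as in the Glivenko--Cantelli theorem. Since $G$ has no atoms, we can partition $R$ into $\lfloor TG(R)\rfloor+1\lesssim T$ intervals, called cells, each of $G$-measure at most $1/T$. Let $\mathcal I$ consist of the empty set and all unions of consecutive cells. Then $|\mathcal I|\lesssim T^2$.

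Given an interval $J\subset R$, let $J_-\in\mathcal I$ be the union of the cells contained in $J$, and let $J_+\in\mathcal I$ be the union of the cells that meet $J$. Then $J_-\subset J\subset J_+$ and $TG(J_+\setminus J_-)\leq2$. As $M(J_-)\leq M(J)\leq M(J_+)$, we have
\[
|M(J)-TG(J)|\leq2+\max_\pm|M(J_\pm)-TG(J_\pm)|.
\]
Also $1+TG(J_\pm)\leq3(1+TG(J))$. Hence $\Xi_T\leq2+\sqrt3\max_{J\in\mathcal I}\xi(J)$, and Lemma \ref{lem:moment} gives
\[
\E[\Xi_T^{2p}]\lesssim1+\sum_{J\in\mathcal I}\E[\xi(J)^{2p}]\lesssim T^4.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:determ}}

Define
\[
\tilde g_h(u):=\frac1T\int K_h(v-u)M(dv),\qquad f_h(u):=\int K_h(v-u)G(dv).
\]
The function $\tilde g_h$ is a positive multiple of $\hat g_h$, so $\mathcal M_h$ is also its set of maximizers on $[-r,r]$. We first record what [A2] says about $f_h$; compare \cite[Lemmas A.2 and A.5]{SHK}.

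\begin{lemma}\label{lem:gap}
Assume {\normalfont[A2]} and {\normalfont[K]}. There are $A>1$, $h_0\in(0,1)$ and $c_1,c_2>0$, depending only on $\alpha,\alpha_0,\delta,b$ and $K$, with the following property. For each $0<h\leq h_0\wedge d^*$ there is $u_h\in[-r,r]$ such that, for all $u\in[-r,r]$,
\begin{align}
G([u-h,u+h])&\leq c_1h^{\alpha\wedge1},\label{eq:mass}\\
f_h(u_h)-f_h(u)&\geq c_2h^{\alpha-1}\qquad\text{if }|u-\theta^*|>Ah.\label{eq:gap}
\end{align}
\end{lemma}

\begin{proof}
Note that $f_h(u)$ is a weighted average of $g$ over $[u-h,u+h]$. If $|u-\theta^*|>Ah$, every point of this window is farther than $(A-1)h$ from $\theta^*$.

\emph{Case 1: $\alpha>1$.} Clearly \eqref{eq:mass} holds with $c_1=2b$. Define $A$ by $(A-1)^{\alpha-1}=b(1+2^{\alpha-1}b)$, and let $h_0:=(\delta/2)\wedge A^{-1}$. The point $u_h:=\theta^*+\sigma h$ lies in $[-r,r]$ because $h\leq d^*$. Its window has endpoints $\theta^*$ and $\theta^*+2\sigma h$, so $f_h(u_h)\geq g(\theta^*)-b(2h)^{\alpha-1}$. If $|u-\theta^*|>Ah$, then, since $(A-1)h\leq1$,
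\[
f_h(u)\leq g(\theta^*)-b^{-1}\{(A-1)h\}^{\alpha-1}=g(\theta^*)-b(2h)^{\alpha-1}-h^{\alpha-1}.
\]
This gives \eqref{eq:gap} with $c_2=1$.

\emph{Case 2: $\alpha<1$.} For $h<1$, H\"older's inequality gives $\int_{u-h}^{u+h}g_0\leq b(2h)^{\alpha_0}$. Hence
\[
G([u-h,u+h])\leq2b^2h^{\alpha_0}+b\int_{u-h}^{u+h}|v-\theta^*|^{\alpha-1}dv.
\]
The last integral is largest at $u=\theta^*$, where it equals $2h^\alpha/\alpha$. This proves \eqref{eq:mass}. If $|u-\theta^*|>Ah$, the same display gives
\[
f_h(u)\leq2b(\sup K)\{bh^{\alpha_0-\alpha}+(A-1)^{\alpha-1}\}h^{\alpha-1}.
\]
Take $u_h:=\theta^*$. By [K], $\kappa:=(\int_0^1K)\wedge(\int_{-1}^0K)$ is positive, and $f_h(\theta^*)\geq(\kappa/b)h^{\alpha-1}$ for $h\leq\delta$. Choosing $A$ large and $h_0$ small, we obtain \eqref{eq:gap} with $c_2=\kappa/(2b)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:determ}]
Let $V$ be the total variation of $K$ on $\mathbb R$. Let $F_1(t)$ and $F_2(t)$ be its positive and negative variations on $(-\infty,t]$. These are non-decreasing functions with values in $[0,V/2]$, and $K=F_1-F_2$. The sets $J_i(z):=\{t\in[-1,1]:F_i(t)>z\}$ are therefore intervals, and
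\[
K(t)=\int_0^{V/2}\{1_{J_1(z)}(t)-1_{J_2(z)}(t)\}\,dz\qquad\text{for every }t\in\mathbb R.
\]
Let $|u|\leq r$ and $0<h<1$. Put $t=(v-u)/h$ and integrate in $v$ against $M-TG$. Each $u+hJ_i(z)$ is a subinterval of $[u-h,u+h]\subset R$, so Fubini's theorem yields
\begin{equation}\label{eq:smooth}
|\tilde g_h(u)-f_h(u)|\leq\frac{V\,\Xi_T}{Th}\sqrt{1+TG([u-h,u+h])}.
\end{equation}

Take $A,h_0,c_1,c_2$ from Lemma \ref{lem:gap}, and set $c:=c_2/(2V\sqrt{1+c_1})$. Suppose that the three conditions of the proposition hold. Then $Th^{\alpha\wedge1}\geq Th^{\beta_\alpha}\geq1$, so \eqref{eq:smooth} and \eqref{eq:mass} give
\[
\sup_{|u|\leq r}|\tilde g_h(u)-f_h(u)|
\leq V\sqrt{1+c_1}\,\Xi_T\frac{\sqrt{Th^{\alpha\wedge1}}}{Th}
=\frac{V\sqrt{1+c_1}\,\Xi_T}{\sqrt{Th^{\beta_\alpha}}}\,h^{\alpha-1}
<\frac{c_2}{2}h^{\alpha-1}.
\]
By \eqref{eq:gap}, every $u\in[-r,r]$ with $|u-\theta^*|>Ah$ has $\tilde g_h(u)<\tilde g_h(u_h)$, and so is not in $\mathcal M_h$.
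\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $A,h_0,c$ from Proposition \ref{prop:determ}, and decrease $h_0$ so that $h_0\leq e^{-1/c}$. This will keep $c$ out of the constants $C$ and $C'$.

(a) We may assume $T^{-\gamma}\leq h_0$, since otherwise the range of $h$ is empty. Then $\gamma\log T\geq1/c$. Every $h\geq T^{-\gamma}$ satisfies $Th^{\beta_\alpha}\geq T^{1-\gamma\beta_\alpha}\geq1$. So Proposition \ref{prop:determ} applies to all $h$ in the stated range on the event
\[
\Xi_T<\frac{T^{(1-\gamma\beta_\alpha)/2}}{\gamma\log T}.
\]
By Markov's inequality and Proposition \ref{prop:random}, this event fails with probability at most
\[
C_p(\gamma\log T)^{2p}\,T^{4-p(1-\gamma\beta_\alpha)}.
\]
For $p=\lceil(D+5)/(1-\gamma\beta_\alpha)\rceil$, this is at most $C'T^{-D}$.

(b) Apply (a) with $\gamma=1/(\beta_\alpha+\eps)$ and $D=1/2$, and set $C:=C'\vee1$. If $h<T^{-\gamma}$, the right-hand side of \eqref{eq:main} exceeds $1$. Otherwise, the left-hand side is at most $C/\sqrt T\leq C/\sqrt{Th^{\beta_\alpha+\eps}}$.

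The last assertion follows from (b) with $\eps$ so small that $\gamma(\beta_\alpha+\eps)<1$. \qed

\subsection{Proof of Theorem \ref{thm:lepski}}

Fix $\gamma'\in(\gamma,1/\beta_\alpha)$ and put $A':=A\vee\{2r/(h_0\wedge d^*)\}$. Outside an event of probability $O(T^{-D})$, we have $\mathcal M_h\subset[\theta^*-A'h,\theta^*+A'h]$ for all $h\geq T^{-\gamma'}$. For $h\leq h_0\wedge d^*$ this is Theorem \ref{thm:main}(a), and for larger $h$ it holds because $A'h\geq2r$.

For large $T$, we have $A_T\geq2A'$, and $\mathcal H_T$ contains some $h^*\in[T^{-\gamma'},aT^{-\gamma'}]$ because $\gamma'<\gamma_{\max}$. By the triangle inequality, $h^*$ is accepted, so $\hat h\leq h^*$. Since $\hat h$ is accepted as well,
\[
|\hat\theta_{\hat h}-\theta^*|\leq|\hat\theta_{\hat h}-\hat\theta_{h^*}|+|\hat\theta_{h^*}-\theta^*|\leq(A_T+A')aT^{-\gamma'}.
\]
The right-hand side is at most $T^{-\gamma}$ for large $T$. \qed

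\subsection{Proof of Proposition \ref{prop:boundary}}

Consider the probability density $\phi(x):=(1-x)1_{[0,1]}(x)+\frac231_{[-7/4,-1]}(x)$. Let $N_1=\sum_i\delta_{t_i}$ be a Poisson process of unit intensity. Let $N_2=\sum_i\delta_{t_i+\theta^*+\zeta_i}$, where the $\zeta_i$ are i.i.d.\ with density $\phi$ and independent of $N_1$. Then $N_2$ is also Poisson of unit intensity. No point is moved by more than $2$, so $\alpha^N_{p,p}(m;2)=0$ for $m\geq9$. Hence [A1] holds with constants independent of $T$. Separating the pairs that come from the same $t_i$ from the other pairs gives $g(v)=1+\phi(v-\theta^*)$. This function satisfies [A2](i) with $(\alpha,\delta,b,\sigma)=(2,1,3,1)$.

Let $T$ be so large that $h\leq1/4$. If $u\in[-1,1]$ and $|u-\theta^*|\leq1/2$, then $[u-h,u+h]\subset[\theta^*-3/4,\theta^*+7h/6]$, so $f_h(u)\leq1+7/12$. On the other hand, $\theta^*-3/2\in[-1,1]$ and $f_h(\theta^*-3/2)=1+8/12$. Inequality \eqref{eq:smooth} does not require $h\leq d^*$. With $V=1$ and $g\leq2$, it gives
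\[
\sup_{|u|\leq1}|\tilde g_h(u)-f_h(u)|\leq\sqrt5\,T^{-3/8}\,\Xi_T.
\]
By Proposition \ref{prop:random} with $p=6$, the right-hand side tends to $0$ in probability. When it is less than $1/24$, no maximizer lies within $1/2$ of $\theta^*$. \qed

\end{document}
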